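\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BE}{\mathbb E}
\newcommand{\ot}{\otimes}
\newcommand{\Mn}{M_{\langle n\rangle}}
\newcommand{\ur}{\underline{\mathbf R}}
\newcommand{\CR}{\mathbf{CR}}
\newcommand{\uCR}{\underline{\mathbf{CR}}}
\newcommand{\GC}{\mathbf{GC}}
\newcommand{\uGC}{\underline{\mathbf{GC}}}
\newcommand{\tp}{^{\mathsf T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}

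\begin{document}

\title[Short schemes for matrix multiplication]{Short schemes for matrix multiplication and the limits of its lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $n\times n$ matrix multiplication tensor is a degeneration of the structure tensor of a commutative algebra of dimension $2n^2+n+1$. This determines its border Grassmann cactus rank to be $2n^2+O(n)$. We also determine its Grassmann cactus rank, which is $\frac52n^2+O(n)$. Thus the leading terms in the bounds of Landsberg--Ottaviani and of Bl\"aser are both exact once points are replaced by arbitrary finite schemes. A three-factor version of the construction lowers the cactus barrier for matrix multiplication from $6n^2-4$ to $3n^2+3n+2$. Finally, we prove that border substitution in all three factors, combined with normal forms and arbitrary linear flattenings, cannot give a border rank lower bound above $2n^2+7n+2$.
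\end{abstract}

\keywords{matrix multiplication complexity, border rank, cactus rank, border substitution, barriers}
\maketitle

\section{Introduction}

The leading term of the lower bound for the border rank $\ur(\Mn)$ of the matrix multiplication tensor $\Mn\in\BC^{n^2}\ot\BC^{n^2}\ot\BC^{n^2}$ was raised to $2n^2$ by Landsberg and Ottaviani \cite{LO}, who proved $\ur(\Mn)\geq 2n^2-n$. Landsberg and Micha\l ek \cite{LM16} proposed to go further by combining flattenings with normal forms and a border version of the substitution method. They obtained $2n^2-n+1$, and later $2n^2-\lceil\log_2n\rceil-1$ \cite{LM18}. They also warned that the complicated geometry of the Hilbert scheme of points would obstruct progress.

That warning has since been made quantitative. Most lower bound arguments apply equally well to the span of $r$ points and to the span of an arbitrary finite scheme of length $r$; see \cite{Bu}. Every tensor in $\BC^m\ot\BC^m\ot\BC^m$ lies in the span of a scheme of length $6m-4$. If the tensor is viewed as a space of matrices, length $3m-1$ suffices. For $m=n^2$, these barriers leave a wide margin above $2n^2$. Lovitz \cite{Lo} showed that linear flattenings by themselves stop at $2m-1$. He also showed that, together with border substitution, they reach $3m-o(m)$ for suitable explicit tensors.

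We show that for matrix multiplication the margin is much smaller, and in two senses it disappears.
\begin{itemize}
\item As a space of matrices, $\Mn$ is a limit of subspaces of spans of schemes of length $2n^2+n+1$. This is optimal up to an additive $2n+1$ (Theorem \ref{thm:border}). If limits are not allowed, the optimal length is $\frac52n^2+O(n)$ (Theorem \ref{thm:exact}).
\item As a tensor, $\Mn$ lies on the $(3n^2+3n+2)$-nd cactus variety of the three-factor Segre variety (Theorem \ref{thm:cactus}).
\item The best bound for $\ur(\Mn)$ that can be obtained from border substitution, normal forms and linear flattenings is $2n^2+O(n)$ (Theorem \ref{thm:method}).
\end{itemize}
We do not improve the lower bound on $\ur(\Mn)$ itself. Our results say what any improvement of its leading term has to use.

The geometric reason for the first two statements is that matrix multiplication is almost commutative. Store the columns of one matrix and the rows of the other in the same registers, shifted by one place. The resulting symmetric product contains $xy$, and a torus in the symmetry group of $\Mn$ sends the remaining terms to zero.

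\subsection*{Overview}
In \S\ref{sec:defs} we define the variants of cactus rank and translate them into statements about algebras. In \S\ref{sec:shift} we prove the shift lemma and its three-factor version. In \S\ref{sec:ranks} we apply them to matrix multiplication and prove matching lower bounds in the two-factor case. In \S\ref{sec:flat} we extend Lovitz's bound on flattenings to unbalanced formats. We use this in \S\ref{sec:method} to find the limit of the border substitution method.

\subsection*{Notation}
All vector spaces are complex and finite dimensional. An \emph{algebra} is commutative, associative, unital and finite dimensional over $\BC$. We regard $T\in A\ot B\ot C$ as a trilinear form on $A^*\times B^*\times C^*$, as a bilinear map $A^*\times B^*\to C$, or as the space $T(C^*)\subset A\ot B$. For $\Mn$ we identify $A^*,B^*,C^*$ and $C$ with the space $\Mat_n$ of $n\times n$ matrices, so that $\Mn(x,y,z)=\tr(xyz)$ and $\Mn(x,y)=xy$. The linear span of a subscheme $Z$ of a projective space is $\langle Z\rangle$.

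\section{Cactus ranks}\label{sec:defs}

Cactus varieties were introduced in \cite{BB14}. For their Grassmann versions, see \cite{Bu}.

\begin{definition}
Let $T\in A\ot B\ot C$ be nonzero. The \emph{cactus rank} $\CR(T)$ is the least length of a finite subscheme $Z\subset Seg(\BP A\times\BP B\times\BP C)$ with $[T]\in\langle Z\rangle$. The \emph{Grassmann cactus rank} $\GC(T)$ is the least length of a finite subscheme $Z\subset Seg(\BP A\times\BP B)$ with $\BP(T(C^*))\subset\langle Z\rangle$.

The \emph{border cactus rank} $\uCR(T)$ is the least $r$ such that $T$ is a limit of tensors of cactus rank at most $r$. The \emph{border Grassmann cactus rank} $\uGC(T)$ is defined in the same way.
\end{definition}

If one allows only reduced schemes, both $\CR$ and $\GC$ become the rank, and both $\uCR$ and $\uGC$ become the border rank.

Call a linear map into an algebra \emph{unimodular} if its image contains a unit. We use the following standard dictionary.

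\begin{lemma}\label{lem:dict}
Let $T\in A\ot B\ot C$ be nonzero.
\begin{enumerate}
\item $\GC(T)\leq r$ if and only if there are an algebra $R$ with $\dim R\leq r$, unimodular maps $\alpha:A^*\to R$ and $\beta:B^*\to R$, and a linear map $\pi:R\to C$ such that $T(x,y)=\pi(\alpha(x)\beta(y))$.
\item $\CR(T)\leq r$ if and only if there are an algebra $R$ with $\dim R\leq r$, unimodular maps $\alpha,\beta,\gamma$ from $A^*,B^*,C^*$ to $R$, and $\lambda\in R^*$ such that $T(x,y,z)=\lambda(\alpha(x)\beta(y)\gamma(z))$.
\end{enumerate}
In particular $\GC(T)\leq\CR(T)$ and $\uGC(T)\leq\uCR(T)\leq\ur(T)$.
\end{lemma}

\begin{proof}
Given a finite scheme $Z\subset\BP A\times\BP B$, choose $x_0\in A^*$ and $y_0\in B^*$ that vanish at no point of its support. Let $R$ be the coordinate ring of $Z$, and set $\alpha(x)=x/x_0$ and $\beta(y)=y/y_0$. The linear equations of $\langle Z\rangle$ form the kernel of the product map $A^*\ot B^*\to R$. So $\langle Z\rangle$ contains $\BP(T(C^*))$ exactly when $T$ factors through this map.

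Conversely, let $R,\alpha,\beta,\pi$ be given. Divide $\alpha$ and $\beta$ by units $\alpha(x_0)$ and $\beta(y_0)$, and absorb these units into $\pi$. The subalgebra generated by the images of $\alpha$ and $\beta$ is then the coordinate ring of a closed subscheme of the chart $\{x_0\neq0,\ y_0\neq0\}$. Its length is at most $r$, and the previous paragraph applies to it. The proof of (2) is the same with three factors.
\end{proof}

Symmetric multilinear maps give short algebras. The algebra in part (2) below is the one used for cubic forms by Bernardi and Ranestad \cite{BR}. The general barriers quoted in the introduction come from algebras of these two shapes, with separate variables for each factor.

\begin{lemma}\label{lem:alg}
Let $N$ be a vector space, and let $f,g,h$ be linear maps from $A^*,B^*,C^*$ to $N$.
\begin{enumerate}
\item If $T(x,y)=\mu(f(x),g(y))$ for a symmetric bilinear map $\mu:N\times N\to C$, then $\GC(T)\leq 1+\dim N+\dim C$.
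\item If $T(x,y,z)=S(f(x),g(y),h(z))$ for a symmetric trilinear form $S$ on $N$, then $\CR(T)\leq 2+2\dim N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the graded algebra $R=\BC\oplus N\oplus C$ in degrees $0,1,2$, where the product on $N$ is $\mu$. It is associative because every product of three elements of positive degree is zero. Let $\pi$ be the projection to degree $2$. Choose nonzero $a\in A$ and $b\in B$, and put $\alpha(x)=x(a)+f(x)$ and $\beta(y)=y(b)+g(y)$. These maps are unimodular, and $\pi(\alpha(x)\beta(y))=T(x,y)$.

For (2), take $R=\BC\oplus N\oplus N^*\oplus\BC$ in degrees $0,1,2,3$. The product of $p,q\in N$ is $S(p,q,\cdot)\in N^*$, and the product $N\times N^*\to\BC$ is evaluation. Symmetry of $S$ gives commutativity and associativity. Let $\lambda$ be the projection to degree $3$, and add scalar parts to $f,g,h$ as before.
\end{proof}

\section{The shift lemma}\label{sec:shift}

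To make the algebras of Lemma \ref{lem:alg} short, the images of $f$, $g$ and $h$ should overlap as much as possible. Overlaps create unwanted terms. We remove them with a one-parameter subgroup, as in Strassen's monomial degenerations \cite{St}.

\subsection{Two factors}

For matrices $x$ and $y$, write $x_{\bullet j}$ for the $j$-th column of $x$ and $y_{j\bullet}$ for the $j$-th row of $y$.

\begin{lemma}[Shift lemma]\label{lem:shift}
Let $n,k\geq1$ and $N=(\BC^n)^{\oplus(k+1)}$. There is a symmetric bilinear map $\mu:N\times N\to\Mat_n$, and for each $t\neq0$ there are linear maps $f_t:\Mat_{n\times k}\to N$ and $g_t:\Mat_{k\times n}\to N$, such that
\[
\mu(f_t(x),g_t(y))=xy+t^2\sum_{j=2}^{k-1}\bigl(x_{\bullet\,j-1}\,y_{j+1\,\bullet}\bigr)\tp .
\]
When $k\leq2$ the sum is empty.
\end{lemma}

\begin{proof}
Write $p\in N$ as a list of column vectors $(p_0,\dots,p_k)$, and set
\begin{align*}
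\mu(p,q)&=\sum_{j=1}^k\bigl(p_j\,q_{j-1}\tp+q_j\,p_{j-1}\tp\bigr),\\
f_t(x)&=(0,\ t^{-1}x_{\bullet1},\ \dots,\ t^{-k}x_{\bullet k}),\\
g_t(y)&=(t\,y_{1\bullet}\tp,\ \dots,\ t^{k}y_{k\bullet}\tp,\ 0).
\end{align*}
Let $p=f_t(x)$ and $q=g_t(y)$. Then $p_jq_{j-1}\tp=x_{\bullet j}y_{j\bullet}$, and these terms add up to $xy$. The term $q_jp_{j-1}\tp$ is zero for $j=1$ and for $j=k$. For the other values of $j$ it is $t^{j+1}t^{-(j-1)}\,y_{j+1\,\bullet}\tp\,x_{\bullet\,j-1}\tp$.
\end{proof}

\subsection{Three factors}

The tensor $\Mn$ is the trilinear part of the cubic form $\tr(xyz)$ in $3n^2$ variables; see \cite{CHILO} for cubic forms associated to matrix multiplication. After passing to a limit, about half as many variables suffice.

\begin{lemma}\label{lem:shift3}
There is a symmetric trilinear form $S$ on a space $N$ of dimension $\frac32n(n+1)$, and for each $t\neq0$ there are linear maps $f_0,f_1,f_2:\Mat_n\to N$ depending on $t$, such that
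\[
\lim_{t\to0}S(f_0(x),f_1(y),f_2(z))=\tr(xyz).
\]
\end{lemma}

\begin{proof}
The map $(i,j)\mapsto(j+1,\,n+j+1-i)$ is a bijection from $\{(i,j): 1\leq j<i\leq n\}$ onto $\{(i,j):2\leq i\leq j\leq n\}$. Its inverse is $(i,j)\mapsto(n+i-j,\,i-1)$. The two sets are disjoint.

Take symbols $e^\tau_{ij}$ for $\tau\in\BZ/3$ and $1\leq i,j\leq n$, and identify
\[
e^\tau_{ij}=e^{\tau+1}_{j+1,\,n+j+1-i}\qquad\text{whenever } i>j.
\]
This glues $3\binom n2$ disjoint pairs. Let $N$ have the resulting $3n^2-3\binom n2=\frac32n(n+1)$ symbols as a basis. Let $\xi^\tau_{ij}\in N^*$ be the coordinate dual to $e^\tau_{ij}$. Define
\[
f_\tau(x)=\sum_{i,j}t^{i-j}x_{ij}\,e^\tau_{ij}.
\]
Each composite $\xi^\tau_{ij}\circ f_{\tau'}$ is either zero or a power of $t$ times a matrix entry. The three cases are as follows.
\begin{center}
\begin{tabular}{c|c|c}
$\tau'$ & nonzero when & exponent of $t$\\ \hline
$\tau$ & always & $i-j$\\
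$\tau+1$ & $i>j$ & $i-n$\\
$\tau-1$ & $2\leq i\leq j$ & $n+1-j$
\end{tabular}
\end{center}
Now set
\[
S(p_0,p_1,p_2)=\sum_{\sigma}\ \sum_{i_0,i_1,i_2=1}^n\ \prod_{\tau\in\BZ/3}\xi^\tau_{i_\tau i_{\tau+1}}(p_{\sigma(\tau)}),
\]
where $\sigma$ runs over the permutations of $\BZ/3$. This form is symmetric. Substitute $(p_0,p_1,p_2)=(f_0(x),f_1(y),f_2(z))$, and consider each $\sigma$ in turn.

If $\sigma$ is the identity, the exponents add up to zero, and the contribution is $\tr(xyz)$. If $\sigma$ exchanges $\tau$ and $\tau+1$, every nonzero term has exponent
\[
(i_\tau-n)+(n+1-i_{\tau+2})+(i_{\tau+2}-i_\tau)=1.
\]
If $\sigma$ is the cycle $\tau\mapsto\tau+1$, a nonzero term would need $i_0>i_1>i_2>i_0$, so there is none. If $\sigma$ is the cycle $\tau\mapsto\tau-1$, all three exponents are positive. Hence only $\tr(xyz)$ survives as $t\to0$.
\end{proof}

There is also a saving that needs no limit.

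\begin{lemma}\label{lem:seven}
Let $n=2k$. There are a symmetric trilinear form $S$ on a space $N$ of dimension $7k^2$ and linear maps $f,g,h:\Mat_n\to N$ with $S(f(x),g(y),h(z))=\tr(xyz)$.
\end{lemma}

\begin{proof}
Let $N=\Mat_k^{\oplus7}$, with matrix coordinates $X,Y,Z,P,D,E,F$. Consider the cubic form
\[
\varphi=\tr\bigl(XYZ+DPZ+DXP+XEP+PEY+PYF+ZPF\bigr).
\]
Let $S(p,q,s)$ be the part of $\varphi(p+q+s)$ that is linear in each of $p,q,s$. Cut $x,y,z$ into $k\times k$ blocks, and define $f,g,h$ by requiring that $f(x)+g(y)+h(z)$ have coordinates
\begin{gather*}
X=x_{11}+y_{22},\qquad Y=y_{11}+z_{22},\qquad Z=z_{11}+x_{22},\\
P=x_{21}+y_{21}+z_{21},\qquad D=x_{12},\qquad E=y_{12},\qquad F=z_{12}.
\end{gather*}
Write $[abc]=\tr(x_{ab}y_{bc}z_{ca})$. The trilinear part of $\tr(XYZ)$ is $[111]+[222]$. The trilinear parts of the other six terms are, in order, $[121]$, $[122]$, $[112]$, $[212]$, $[211]$ and $[221]$. The eight brackets add up to $\tr(xyz)$.
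\end{proof}

\section{The cactus ranks of matrix multiplication}\label{sec:ranks}

\subsection{Border Grassmann cactus rank}

\begin{theorem}\label{thm:border}
The tensor $\Mn$ is a degeneration of the structure tensor of a local algebra with Hilbert function $(1,\,n^2+n,\,n^2)$. Moreover,
\[
2n^2-n\ \leq\ \uGC(\Mn)\ \leq\ 2n^2+n+1.
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:shift} with $k=n$, and let $t\to0$. The algebra $\BC\oplus N\oplus\Mat_n$ of Lemma \ref{lem:alg} does not depend on $t$. It has the stated Hilbert function because the values of $\mu$ span $\Mat_n$. This proves the first statement and the upper bound.

For the lower bound, we check that the argument of \cite{LO} applies to schemes. Fix $x_1,\dots,x_{2n-1}\in A^*$. The Koszul flattening of a tensor $T$ is the map
\[
B^*\ot\Lambda^{n-1}\BC^{2n-1}\to C\ot\Lambda^n\BC^{2n-1},\qquad
y\ot\eta\mapsto\sum_sT(x_s,y)\ot(e_s\wedge\eta).
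\]
By \cite[\S3]{LO}, the $x_s$ can be chosen so that this map is injective for $T=\Mn$.

If $T(x,y)=\pi(\alpha(x)\beta(y))$ as in Lemma \ref{lem:dict}, the flattening factors through the map
\[
\zeta\wedge(\cdot):\Lambda_R^{n-1}R^{2n-1}\to\Lambda_R^{n}R^{2n-1},\qquad \zeta=\sum_s\alpha(x_s)e_s.
\]
For all but finitely many $\epsilon\in\BC$, the first coordinate of $\zeta+\epsilon e_1$ is a unit. This vector is then part of an $R$-basis, and wedging with it has complex rank $\binom{2n-2}{n-1}\dim R$. By semicontinuity, the rank at $\epsilon=0$ is no larger. The resulting bound on the rank of the flattening is a closed condition on $T$. Therefore
\[
\uGC(\Mn)\geq n^2\binom{2n-1}{n-1}\Big/\binom{2n-2}{n-1}=2n^2-n.\qedhere
\]
\end{proof}

\begin{remark}
A border rank $r$ algorithm for $\Mn$ gives an $r$-dimensional space $E$ with $\Mn(C^*)\subset E\subset A\ot B$ that is a limit of spans of points of the Segre variety. Border apolarity \cite{BB21,CHL} begins by studying such spaces. Theorem \ref{thm:border} says that for $r\geq2n^2+n+1$, no closed condition that holds for the spans of all schemes of length at most $r$ can exclude $E$.

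The structure tensor of a smoothable algebra has border rank equal to its dimension \cite{BL}. So any proof that $\ur(\Mn)>2n^2+n+1$ also proves that the algebra of Theorem \ref{thm:border} is not smoothable.
\end{remark}

\subsection{Grassmann cactus rank}

Bl\"aser \cite{Bl} proved that the rank of $\Mn$ is at least $\frac52n^2-3n$. The same leading term holds for all schemes, and for schemes it is exact.

\begin{theorem}\label{thm:exact}
For all $n\geq1$,
\[
\frac{10n^2-9n+3}{4}\ \leq\ \GC(\Mn)\ \leq\ n\Bigl\lceil\frac{5n}2\Bigr\rceil+1.
\]
\end{theorem}

The lower bound rests on the fact that, without a limit, the two factors can share only about half of their variables.

\begin{lemma}\label{lem:overlap}
Let $L\subset\Mat_n\oplus\Mat_n$ be a linear subspace whose projections to both summands are injective. Suppose that $ab'=a'b$ for all $(a,b),(a',b')\in L$. Then
\[
\dim L\leq\frac{n^3}{2n-1}\leq\frac{2n^2+n+1}4 .
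\]
\end{lemma}

\begin{proof}
For each $i$, let $P_i$ be the space of rows $a_{i\bullet}$ with $(a,b)\in L$. Fix $i$ so that $p=\dim P_i$ is maximal. The first projection is injective, so $\dim L\leq np$.

Let $L_0\subset L$ be the subspace where $a_{i\bullet}=0$. It has codimension $p$. If $(a,b)\in L_0$, then $a'_{i\bullet}b=a_{i\bullet}b'=0$ for every $(a',b')\in L$. So all columns of $b$ lie in the annihilator of $P_i$, which has dimension $n-p$. The second projection is injective, so $\dim L_0\leq n(n-p)$. Hence
\[
\dim L\leq n^2-(n-1)p\leq n^2-\frac{n-1}{n}\dim L,
\]
which is the first inequality. The second follows from $(2n-1)(2n^2+n+1)=4n^3+n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
For the upper bound, split the inner index of the product $xy$ into pairs, with one singleton if $n$ is odd. Apply Lemma \ref{lem:shift} to each part, so that $k\leq2$ and there is no error term. Take the direct sum of the spaces $N$ and add the maps $\mu$. This writes $xy$ exactly as in Lemma \ref{lem:alg}(1), with $\dim N=n\lceil3n/2\rceil$.

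For the lower bound, let $xy=\pi(\alpha(x)\beta(y))$ be as in Lemma \ref{lem:dict}. The maps $\alpha$ and $\beta$ are injective and $\pi$ is surjective. The nonunits of $R$ lie in finitely many maximal ideals. Since $\alpha$ is unimodular, their preimages under $\alpha$ are finitely many hyperplanes. The rank one matrices form an irreducible variety that spans $\Mat_n$, so they do not all lie in these hyperplanes. Hence there is a rank one matrix $x_0$ such that $\alpha(x_0)$ is a unit. Likewise there is a rank one matrix $y_0$ such that $\beta(y_0)$ is a unit.

Define
\[
\Psi:\Mat_n\oplus\Mat_n\to R,\qquad (a,b)\mapsto\alpha(a)\beta(y_0)-\alpha(x_0)\beta(b),
\]
and let $L=\ker\Psi$. On $L$ we have $\alpha(a)=u\,\beta(b)$, where $u=\alpha(x_0)\beta(y_0)^{-1}$ is a unit. So both projections of $L$ are injective. For $(a,b),(a',b')\in L$, commutativity gives
\[
\alpha(a)\beta(b')=u\,\beta(b)\beta(b')=\alpha(a')\beta(b).
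\]
Applying $\pi$ gives $ab'=a'b$, so Lemma \ref{lem:overlap} applies to $L$.

We have $\pi(\Psi(a,b))=ay_0-x_0b$, and these matrices form a space of dimension $2n-1$. Since $\pi$ is surjective, the cokernel of $\Psi$ has dimension at least $n^2-2n+1$. Therefore
\[
\dim R\geq(2n^2-\dim L)+(n^2-2n+1)\geq\frac{10n^2-9n+3}4.\qedhere
\]
\end{proof}

\begin{corollary}
$\GC(\Mn)-\uGC(\Mn)=\frac12n^2+O(n)$.
\end{corollary}

\begin{remark}
The areole and the greater areole of \cite{LM16} record the difference between the span of a limit scheme and a limit of spans, for smoothable schemes. The corollary shows that for arbitrary schemes, spans and limits of spans already differ in the leading term for matrix multiplication.

In \cite[\S4.4]{LM16} it is suggested that $\Mn$ cannot lie in the $r$-th bud for $r<2n^2-1$. Theorem \ref{thm:exact} confirms this for the \emph{open} bud, and also for the open areole, because $(10n^2-9n+3)/4>2n^2-2$ for all $n$. It says nothing about their closures.
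\end{remark}

\subsection{Cactus rank and border cactus rank}

\begin{theorem}\label{thm:cactus}
For all $n\geq1$,
\[
\uCR(\Mn)\leq3n^2+3n+2\qquad\text{and}\qquad \CR(\Mn)\leq14\lceil n/2\rceil^2+2.
\]
\end{theorem}

\begin{proof}
Combine Lemma \ref{lem:alg}(2) with Lemma \ref{lem:shift3} for the first bound, and with Lemma \ref{lem:seven} for the second. When $n$ is odd, pad the matrices with zeros before applying Lemma \ref{lem:seven}.
\end{proof}

\begin{remark}
A method that is valid for the border cactus rank therefore cannot prove more than $\ur(\Mn)\geq3n^2+3n+2$. Such methods include the flag conditions and the weak form of border apolarity; see \cite{Bu,BB26}. We do not know whether either constant in Theorem \ref{thm:cactus} is optimal.
\end{remark}

\section{Flattenings in unbalanced formats}\label{sec:flat}

Theorem \ref{thm:border} concerns arguments that single out one of the three factors. To treat flattenings that involve all three, we need a separate estimate.

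A \emph{linear flattening} is a nonzero linear map $\Phi$ from $A\ot B\ot C$ to a space of matrices. Let $\rho(\Phi)$ be its largest rank on a rank one tensor. The best border rank bound that linear flattenings give for $T$ is
\[
\mathbf f(T)=\max_\Phi\bigl\lceil\rank\Phi(T)/\rho(\Phi)\bigr\rceil .
\]

\begin{proposition}\label{prop:flat}
Let $d_1\geq d_2\geq d_3\geq1$ be integers. Suppose that $T$ lies in a tensor product of three subspaces whose dimensions are, in some order, at most $d_1,d_2,d_3$. Then every linear flattening $\Phi$ satisfies
\[
\frac{\rank\Phi(T)}{\rho(\Phi)}\leq d_1+d_2+4\,\frac{d_1}{d_3}+5.
\]
\end{proposition}

For $d_1=d_2=d_3$, a sharper bound is due to Lovitz \cite{Lo}. Steps 1 and 2 below follow his proof. Steps 3 and 4 use monogamy inequalities of a kind that is standard in quantum information theory. They replace $2d_1$ by $d_1+d_2$, which is what \S\ref{sec:method} requires.

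\begin{proof}
By precomposing $\Phi$ with surjections onto the three subspaces, we may assume that $T\in X_1\ot X_2\ot X_3$ with $X_i=\BC^{d_i}$. Let $m=\rank\Phi(T)$, and assume $m>0$. By passing to a submatrix, we may assume that $\Phi$ takes values in $\Mat_m$ and that $\Phi(T)$ is invertible. After these reductions, $\Phi$ still has rank at most the original $\rho=\rho(\Phi)$ on rank one tensors. Write $M_{ijk}=\Phi(e_i\ot e_j\ot e_k)$.

\smallskip
\emph{Step 1: scaling.}
Let $SL_m\times SL_m$ act on the tuple $(M_{ijk})$ by left and right multiplication. The invariant $\det\Phi(T)$ is nonzero, so the orbit closure does not contain $0$. Replace the tuple by a point of least norm in its orbit closure. This preserves the rank bound $\rho$, which is a closed and invariant condition. At a point of least norm, the Hermitian matrices $\sum M_{ijk}M_{ijk}^\dagger$ and $\sum M_{ijk}^\dagger M_{ijk}$ are orthogonal to all traceless Hermitian matrices. They have the same trace, so after rescaling both equal $\Id_m$.

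Regard the tuple as a vector $\psi\in P\ot Q\ot X_1\ot X_2\ot X_3$, where $P=\BC^m$ and $Q=\BC^m$ index the rows and the columns. For $S\subset\{1,2,3\}$, let $\psi_{PS}$ be the partial trace of $\psi\psi^\dagger$ that keeps $P$ and the $X_i$ with $i\in S$. Define $\psi_{QS}$ in the same way. Then $\psi_P=\psi_Q=\Id_m$ and $\|\psi\|^2=m$. Complementary partial traces have the same nonzero eigenvalues, so
\begin{equation}\label{eq:compl}
\tr\psi_{PS}^2=\tr\psi_{QS^c}^2 .
\end{equation}
Define nonnegative numbers $p_i,q_i$ by
\[
\tr\psi_{P\{i\}}^2=m\,d_i\,p_i,\qquad \tr\psi_{Q\{i\}}^2=m\,d_i\,q_i .
\]

\smallskip
\emph{Step 2: moments.}
Let $M=\sum x_iy_jz_kM_{ijk}$, where all $x_i,y_j,z_k$ are independent standard complex Gaussians. Then $\BE\tr MM^\dagger=m$. In the fourth moment, Wick's formula gives two pairings for each of the three factors. Summing over them gives
\[
\BE\tr(MM^\dagger)^2=\sum_{S\subset\{1,2,3\}}\tr\psi_{PS}^2 .
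\]
Since $\rank M\leq\rho$, the Cauchy--Schwarz inequality gives
\[
m^2\leq\BE(\tr MM^\dagger)^2\leq\rho\,\BE\tr(MM^\dagger)^2 .
\]
Together with \eqref{eq:compl}, this yields
\begin{equation}\label{eq:pot}
\frac m\rho\leq2+\sum_{i=1}^3d_i(p_i+q_i).
\end{equation}

\smallskip
\emph{Step 3: one factor against $P$ and $Q$.}
We claim that
\begin{equation}\label{eq:mono1}
p_i\leq1,\qquad q_i\leq1,\qquad p_i+q_i\leq1+1/d_i .
\end{equation}
Put $d=d_i$. Define a linear map $\Theta_P:\Mat_d\to\End(P)$ by
\[
\psi_{P\{i\}}=\sum_{s,s'}\Theta_P(e_{ss'})\ot e_{ss'} ,
\]
where the $e_{ss'}$ are the matrix units. The left side is positive semidefinite, so $\Theta_P$ is completely positive by Choi's criterion \cite{Ch}. It is unital because $\psi_P=\Id_m$. Define $\Theta_Q$ in the same way.

The operator $\omega=\frac1d\sum e_{ss'}\ot e_{ss'}$ is an orthogonal projection, and $(\Theta_P\ot\mathrm{id})(\omega)=\psi_{P\{i\}}/d$. Hence $\psi_{P\{i\}}/d\leq\Id$. Extend this operator by the identity on the other factors. Its value on $\psi$, as a Hermitian form, is $\tr\psi_{P\{i\}}^2/d=mp_i$. So $p_i\leq1$, and likewise $q_i\leq1$.

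On $(\BC^d)^{\ot3}$, let $\omega'$ be $\omega$ acting on the first and third factors, and let $\omega''$ be $\omega$ acting on the second and third. Then $\omega'\omega''\omega'=d^{-2}\omega'$. By the standard bound for a sum of two orthogonal projections,
\[
\|\omega'+\omega''\|\leq1+\|\omega'\omega''\|=1+1/d .
\]
Apply the unital positive map $\Theta_P\ot\Theta_Q\ot\mathrm{id}$. This gives
\[
\psi_{P\{i\}}/d+\psi_{Q\{i\}}/d\leq(1+1/d)\Id
\]
on $P\ot Q\ot X_i$. Evaluating on $\psi$ proves \eqref{eq:mono1}.

\smallskip
\emph{Step 4: three factors against $P$ or $Q$.}
Let $\delta=(d_1^2+d_2^2+d_3^2)/(d_1d_2d_3)$. We claim that
\begin{equation}\label{eq:mono2}
p_1+p_2+p_3\leq1+\delta,\qquad q_1+q_2+q_3\leq1+\delta .
\end{equation}
Give $\End(Q\ot X_1\ot X_2\ot X_3)$ the Hilbert--Schmidt norm. Let $E_i$ be the map that takes the partial trace over $X_i$ and then tensors with $\Id_{X_i}/d_i$. The $E_i$ are commuting orthogonal projections. Checking on their joint eigenspaces gives
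\[
E_1+E_2+E_3\leq\Id+\sum_{i<j}E_iE_j .
\]
Evaluate both sides on $W=\psi_{Q\{1,2,3\}}$. For $\{i,j,k\}=\{1,2,3\}$, equations \eqref{eq:compl} and \eqref{eq:mono1} give
\[
\|W\|^2=m,\qquad
\|E_iW\|^2=\frac{\tr\psi_{Q\{j,k\}}^2}{d_i}=mp_i,\qquad
\|E_iE_jW\|^2=\frac{\tr\psi_{Q\{k\}}^2}{d_id_j}\leq\frac{m\,d_k}{d_id_j}.
\]
This proves the first inequality in \eqref{eq:mono2}. Exchanging $P$ and $Q$ proves the second.

\smallskip
To conclude, use $d_3\leq d_2$, then \eqref{eq:mono1} and \eqref{eq:mono2}:
\begin{align*}
\sum_id_i(p_i+q_i)&\leq(d_1-d_2)(p_1+q_1)+d_2\sum_i(p_i+q_i)\\
&\leq d_1+d_2+1+2d_2\delta .
\end{align*}
Finally,
\[
d_2\delta=\frac{d_1}{d_3}+\frac{d_2^2}{d_1d_3}+\frac{d_3}{d_1}\leq2\,\frac{d_1}{d_3}+1 .
\]
Substituting into \eqref{eq:pot} gives the proposition.
\end{proof}

\section{The limit of the border substitution method for matrix multiplication}\label{sec:method}

The border substitution lemma \cite[Lemma 5.2]{LM16} says that for every nonzero $T\in A\ot B\ot C$ there is a hyperplane $H\subset A^*$ with $\ur(T|_H)\leq\ur(T)-1$; see also \cite{BL}. The same holds for $B^*$ and $C^*$. In using the lemma, one chooses the factor but has no control over the hyperplane. The following definition allows any number of such steps, chosen adaptively, followed by any linear flattening.

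\begin{definition}
Set $\mathbf s(0)=0$. For $T\neq0$ define, by induction on $\dim A+\dim B+\dim C$,
\[
\mathbf s(T)=\max\Bigl\{\mathbf f(T),\ \ 1+\max_{V\in\{A^*,B^*,C^*\}}\ \min_{H\subset V}\mathbf s(T|_H)\Bigr\},
\]
where $H$ runs over the hyperplanes of $V$.
\end{definition}

Thus $\mathbf s(T)\leq\ur(T)$, and $\mathbf s(T)$ is the best bound that the method can prove.

\begin{remark}
Normal forms are already accounted for. By induction, the set $\{\mathbf s\leq r\}$ is closed and invariant under $GL(A)\times GL(B)\times GL(C)$. Indeed, $\{\mathbf f\leq r\}$ is closed, and the existence of a hyperplane satisfying a closed condition is again a closed condition. So the hyperplanes that attain the minimum form a nonempty closed set, which is preserved by the symmetry group of $T$. Restricting the minimum to closed orbits, or to Borel fixed hyperplanes as in \cite{LM18}, does not change its value.
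\end{remark}

\begin{theorem}\label{thm:method}
For all $n\geq1$,
\[
2n^2-n\ \leq\ \mathbf s(\Mn)\ \leq\ 2n^2+7n+2.
\]
\end{theorem}

\begin{remark}
The bound of \cite{LM18} is therefore within $O(n)$ of the best that its method can give, even if Koszul flattenings are replaced by arbitrary linear flattenings. This is a property of matrix multiplication, since the same method gives $3m-o(m)$ for the tensors in $\BC^m\ot\BC^m\ot\BC^m$ constructed in \cite{Lo}. The theorem does not cover the nonlinear flattenings of \cite{DM} or the refinements of border apolarity in \cite{Ma}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:method}]
The lower bound is $\mathbf f(\Mn)\geq2n^2-n$, which is the result of \cite{LO}.

For the upper bound we exhibit one complete flag in each factor. Write
\[
\Mn(x,y,z)=\sum_{a,b,c}x_{ab}\,y_{bc}\,z_{ca}.
\]
Order the entries of $x$ column by column, starting with the first column, and do the same for $y$. Order the entries of $z$ row by row, starting with the \emph{last} row. Let $T_{ijk}$ be the restriction of $\Mn$ to the subspaces where the first $i$ entries of $x$, the first $j$ entries of $y$ and the first $k$ entries of $z$ vanish.

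Suppose that $T_{ijk}\neq0$. Every monomial $x_{ab}y_{bc}z_{ca}$ of $T_{ijk}$ satisfies
\[
b>\lfloor i/n\rfloor\qquad\text{and}\qquad\lfloor j/n\rfloor<c\leq n-\lfloor k/n\rfloor .
\]
So $b$ and $c$ range over sets of sizes
\[
v=n-\lfloor i/n\rfloor\geq1,\qquad w=n-\lfloor j/n\rfloor-\lfloor k/n\rfloor\geq1 .
\]
Hence $T_{ijk}$ lies in a tensor product of subspaces of dimensions at most $nv$, $vw$ and $nw$. Apply Proposition \ref{prop:flat} with
\[
d_1=n\max\{v,w\},\qquad d_2=n\min\{v,w\},\qquad d_3=\max\{vw,n\}.
\]
Since $d_1/d_3\leq n$, we obtain
\begin{equation}\label{eq:f}
\mathbf f(T_{ijk})\leq n(v+w)+4n+5 .
\end{equation}
The definitions of $v$ and $w$ also give
\begin{equation}\label{eq:count}
i+j+k\leq2n^2-n(v+w)+3(n-1).
\end{equation}

Put $r=2n^2+7n+2$. We show by descending induction on $i+j+k$ that
\[
\mathbf s(T_{ijk})\leq r-(i+j+k)\qquad\text{whenever }T_{ijk}\neq0 .
\]
Adding \eqref{eq:f} and \eqref{eq:count} shows that $1\leq\mathbf f(T_{ijk})\leq r-(i+j+k)$. Now choose any of the three factors, and let $H$ be the next member of its flag. Then $T_{ijk}|_H$ is one of $T_{i+1,j,k}$, $T_{i,j+1,k}$ and $T_{i,j,k+1}$. If this tensor is zero, then $1+\mathbf s(T_{ijk}|_H)=1$. Otherwise $1+\mathbf s(T_{ijk}|_H)\leq r-(i+j+k)$ by induction. So every term in the definition of $\mathbf s(T_{ijk})$ is at most $r-(i+j+k)$. Taking $i=j=k=0$ proves the theorem.
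\end{proof}

\end{document}
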